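# On Kernelization under Modulators to Infinite Graph Families: Undecidability for Edge Dominating Set and a Dichotomy for Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be a set of connected graphs. We parameterize graph problems by the size of a given set $X$ such that every component of $G-X$ belongs to $\mathcal H$. Hols and Kratsch determined the finite sets $\mathcal H$ for which Edge Dominating Set has a polynomial kernel, and asked for an extension to infinite sets of bounded treewidth.

We show that no effective extension exists. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, the existence of a polynomial kernel is undecidable. This holds even when the graphs in $\mathcal H$ arise by repeating one finite gadget along a line and their degree and pathwidth are bounded by an absolute constant.

For Vertex Cover, in contrast, we give a complete and decidable classification for all CMSO-definable sets $\mathcal H$ of bounded treewidth. No closure under minors or induced subgraphs is required.

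## 1 Introduction

Edge Dominating Set (EDS) asks whether a graph $G$ has at most $k$ edges whose endpoints meet every edge. Vertex Cover (VC) asks the same for $k$ vertices. Both problems have polynomial kernels for the parameter $k$. Since $k$ is large even on very simple graphs, much work has gone into replacing it by the distance to a simple graph class.

For a set $\mathcal H$ of connected graphs, an *$\mathcal H$-component graph* is a graph whose components are all isomorphic to members of $\mathcal H$. We write EDS/$\mathcal H$ and VC/$\mathcal H$ for the problems with input $(G,k,X)$ and parameter $|X|$, where $G-X$ is an $\mathcal H$-component graph. The set $X$ is the *modulator*.

Hols and Kratsch [12] observed that for EDS the interesting sets $\mathcal H$ are not hereditary. They classified all finite sets by conditions that can be tested on each member. Their main open question concerns infinite sets, where a kernelization must also shrink the components. They suggested that a classification may be possible under bounded treewidth. We study this question for both problems.

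**Our results.** We first show that the finite classification does not carry over. There is a set $\mathcal H$ of trees of radius three for which EDS/$\mathcal H$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, although every finite subset gives a kernel with $O(|X|^2)$ vertices.

Our first main result shows that further testable conditions cannot repair this. Let $L,T,R$ be graphs with boundaries, where $T$ has a left and a right boundary. Gluing $L$, any number of copies of $T$, and $R$ in a row gives a *periodic* set of graphs.

**Theorem 1.** *There are a constant $c$ and an algorithm that, given a Turing machine, computes a periodic set $\mathcal H$ of connected graphs of maximum degree and pathwidth at most $c$, such that the following holds.*

1. *If the machine does not halt, then EDS/$\mathcal H$ has a kernel with $O(|X|^c)$ vertices.*
2. *If the machine halts, then EDS/$\mathcal H$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

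*Hence, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, it is undecidable whether EDS/$\mathcal H$ has a polynomial kernel.*

The reason is that modulator vertices can be matched into many different components. One must therefore decide whether the service offered by one large component can be assembled from small pieces of others. We make this equivalent to acceptance by a counter automaton.

For VC the classification can be carried out. Let $\alpha$ denote the independence number. A set $Y\subseteq V(H)$ is *$j$-blocking* if $\alpha(H-Y)\le\alpha(H)-j$.

**Theorem 2.** *Let $\mathcal H$ be a set of connected graphs of bounded treewidth that is definable in counting monadic second-order logic (CMSO).*

1. *If, for every $j$, the minimal $j$-blocking sets of graphs in $\mathcal H$ have bounded size, then VC/$\mathcal H$ has a polynomial kernel.*
2. *Otherwise VC/$\mathcal H$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

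*Given the defining sentence and the treewidth bound, one can decide which case applies.*

**Related work.** Jansen and Bodlaender [15] gave a polynomial kernel for VC with a modulator to a forest, and Bougeret and Sau [6] did so for bounded treedepth. Hols, Kratsch, and Pieterse [13] proved that bounded minimal $1$-blocking sets are necessary, but not sufficient in general. Bougeret, Jansen, and Sau [5] proved that they are sufficient for minor-closed classes. In a hereditary class only $j=1$ matters in Theorem 2, because a minimal $j$-blocking set is a union of $j$ minimal $1$-blocking sets of induced subgraphs. Thus Theorem 2 extends their criterion. Related classifications and lower bounds for other deletion problems appear in [4, 8, 10, 11].

We use several earlier ideas. The encoding of invalid computations by one-counter automata goes back to Baker and Book [1] and Ibarra [14]. Our first reduction rule adapts the treatment of free vertices in [12]. Gadgets with prescribed boundary behavior were built for other problems by Jansen and Wulms [17]. The kernel for VC combines tests on small subsets of the modulator [6, 15], packing arguments on tree decompositions [9, 16], and protrusion replacement [2].

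**Organization.** Section 2 fixes notation. Section 3 treats the family of trees. Sections 4 and 5 prove Theorems 1 and 2. The gadget construction for Section 4 is deferred to Section 6, and Section 7 concludes.

## 2 Preliminaries

Graphs are finite and simple, and $\mathrm{eds}(G)$ is the minimum size of an edge dominating set. A *cover* is a set of edges and single vertices whose union is a vertex cover. A single vertex can be replaced by an incident edge, or dropped if it is isolated. Hence $\mathrm{eds}(G)$ is also the minimum size of a cover. We may assume that the elements of a cover are pairwise disjoint. Deleting vertices does not increase $\mathrm{eds}$.

We recall the following terms from [12] for a connected graph $H$.

- A vertex $v$ is *extendable* if $\mathrm{eds}(H-v)=\mathrm{eds}(H)-1$. It is *uncovered* if no minimum edge dominating set has an edge at $v$.
- A set $Y$ of extendable vertices is *free* if, for every $v\in Y$ and every minimum edge dominating set $F$, some minimum edge dominating set of $H-v$ covers $V(F)\setminus Y$. A vertex is free if it lies in a free set.
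- We put $\mathrm{cost}(B)=|B|+\mathrm{eds}(H-B)-\mathrm{eds}(H)$.
- A nonempty set $B$ without free vertices is *beneficial* if $|B|-\mathrm{cost}(B)>|B'|-\mathrm{cost}(B')$ for all $B'\subsetneq B$. It is *strongly beneficial* if moreover $\mathrm{cost}(B)<\sum_i\mathrm{cost}(B_i)$ whenever $B$ is the union of proper subsets $B_i$.

**Parameterized complexity.** A *polynomial kernel* maps an instance in polynomial time to an equivalent one whose size is polynomial in the parameter. An *OR-cross-composition* maps $t$ instances of equal dimensions, in polynomial time, to one instance that is positive exactly if one of them is. Its parameter must be polynomial in the largest input size plus $\log t$. Such a composition from an NP-hard problem excludes polynomial kernels unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [3].

**Theorem 3** (Hols and Kratsch [12]).

1. *Let $\mathcal H$ be finite. If its members have no beneficial sets and each of their vertices is uncovered, free, or adjacent to a free vertex, then EDS/$\mathcal H$ has a kernel with $O(|X|^2)$ vertices.*
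2. *If $H$ has a strongly beneficial set of size $d$, then EDS/$\{H\}$ has no kernel of size $O(|X|^{d-\varepsilon})$, for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Our compositions start from CNF formulas $\varphi_1,\dots,\varphi_t$ on the same variables with $m$ clauses each. The *literal graph* $U$ has a vertex $(h,\lambda)$ for each $h\in[m]$ and each literal $\lambda$. Two vertices are adjacent if they have the same $h$ or opposite literals, so $\alpha(U)=m$. Let $N_i$ consist of those $(h,\lambda)$ for which $\lambda$ is absent from clause $h$ of $\varphi_i$. Then $\varphi_i$ is satisfiable if and only if some maximum independent set of $U$ avoids $N_i$.

## 3 EDS parameterized by the size of a modulator to trees of radius three

Let $S_t$ be the tree with an edge $zz'$ and, for each $i\in[t]$, edges $za_i$, $a_ia_i'$, $a_iw_i$, and $w_iw_i'$. Let $\mathcal S=\{S_t\mid t\ge1\}$.

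**Theorem 4.** *For each finite $\mathcal H\subseteq\mathcal S$, EDS/$\mathcal H$ has a kernel with $O(|X|^2)$ vertices. However, EDS/$\mathcal S$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* The edges $zz'$ and $w_iw_i'$ form an induced matching $M$ of size $t+1$. The set $F=\{a_jw_j\mid j\in[t]\}$ dominates $S_t-z$ and $S_t-z'$. Replacing $a_iw_i$ by $za_i$ gives a set that dominates $S_t-w_i$ and $S_t-w_i'$. All these sets cover every $a_j$.

Thus $\mathrm{eds}(S_t)=t+1$. Every edge of a minimum solution meets $M$, so the vertices $a_j'$ are uncovered and $V(M)$ is free. Deleting non-free vertices leaves $M$ intact, so there is no beneficial set. Theorem 3(1) applies.

For the lower bound let $\tau=|V(U)|-m$. The modulator consists of $U$, an edge $xx'$, and edges $y_hy_h'$ for $h\in[\tau]$. Join each $y_h$ to all of $U$. Add one copy of $S_t$, join $x$ to all $w_i'$, and join each $w_i$ to $N_i$. The budget is $\tau+t+1$.

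The edges $y_hy_h'$ extend $M$ to an induced matching of this size. In a solution, each edge of this matching is therefore met by exactly one solution edge, and every solution edge meets the matching. To dominate $xx'$, the solution must contain some $xw_i'$. Then $w_i$ is not covered. Every $a_j$ must be covered, which forces $za_i$ and all $a_jw_j$ with $j\ne i$.

Only the $\tau$ edges at the vertices $y_h$ can now cover vertices of $U$. These vertices form a vertex cover of $U$ containing $N_i$, so $\varphi_i$ is satisfiable. Conversely, if $\varphi_i$ is satisfiable, the edges just described give a solution. ∎

## 4 EDS parameterized by the size of a modulator to a periodic family

A *counter automaton* $\mathcal B$ has a finite state set $Q$, an alphabet $\Sigma$, states $q_0,q_f$, and transitions $(q,a,s,q')$ with $a\in\Sigma$ and sign $s\in\{+,-,0\}$. It accepts a nonempty word if the word labels a walk from $q_0$ to $q_f$ whose nonzero signs can be partitioned into pairs of a $+$ and a later $-$. We prove the following detailed version of Theorem 1.

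**Theorem 5.** *Fix a counter automaton $\mathcal B$. For every nonempty word $u$ one can compute a periodic set $\mathcal H_u$ with the following properties.*

1. *If $\mathcal B$ rejects infinitely many words with prefix $u$, then EDS/$\mathcal H_u$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*
2. *If $\mathcal B$ accepts all words with prefix $u$, then EDS/$\mathcal H_u$ has a polynomial kernel.*

*The degree of the polynomial, the maximum degree, and the pathwidth are bounded in terms of $\mathcal B$ alone.*

*Proof of Theorem 1 from Theorem 5.* There is a deterministic two-counter machine such that the halting problem reduces to deciding whether it halts from counter values $(x,0)$ [19]. Write a configuration with instruction $p$ and values $x,y$ as $p\,\mathtt a^x\mathtt b^y\#$. Call a word *valid* if it lists consecutive configurations ending in a halting one, followed by any number of further symbols $\#$.

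We build $\mathcal B$ to accept exactly the invalid nonempty words. Errors in the format or in the sequence of instructions are detected without signs. For a counter error, $\mathcal B$ guesses a counter and two consecutive configurations. Let $e\in\{-1,0,1\}$ be the prescribed change. The automaton puts $+$ on some letters of the first counter block and $-$ on some letters of the second. It checks in its finite control that the numbers $r,r'$ of unsigned letters satisfy $\min(r,r')=0$ and $r'-r\ne e$. This is possible with equally many signs of each kind exactly if the change is wrong.

Let $u$ encode the initial configuration. If the machine halts, infinitely many valid words have prefix $u$. Otherwise there are none. ∎

### 4.1 Graphs that simulate automata

Fix a finite set $M$ of *states*, a finite set $\Gamma$ of *colors*, and an integer $\Lambda\ge1$. A *move* is a triple $(m,O,m')$ with $m,m'\in M$ and $O\subseteq\Gamma$. A *track* is a sequence $\Delta_1,\dots,\Delta_n$ of sets of moves.

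A *run* $\rho$ chooses a move $(m_i,O_i,m_i')\in\Delta_i$ at each position $i$. It *opens* the pairs $(i,\gamma)$ with $\gamma\in O_i$. It has a *break* between $i$ and $i+1$ if $m_i'\ne m_{i+1}$. Its weight is
$$\mathrm{wt}(\rho)=\sum_i|O_i|+\Lambda\cdot(\text{number of breaks}).$$
We only consider tracks that have a run of weight zero.

Section 6 associates with each track a connected graph, its *strip*, and integers $b_1,\dots,b_n$. The vertices are partitioned into

- a *cell* $C_i$ for each $i\in[n]$,
- a *socket* $(i,\gamma)$ of three vertices for each $i\in[n]$ and $\gamma\in\Gamma$, and
- a *joint* $J_i$ for each $i\in[n-1]$.

Every edge lies in a cell $C_i$ or joins it to a socket at $i$, to $J_{i-1}$, or to $J_i$. The graph around $C_i$ and the number $b_i$ depend only on $\Delta_i$ and on whether $i$ is the first or last position. All parts have size bounded in terms of $M,\Gamma,\Lambda$.

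Suppose $G-X$ is a disjoint union of strips. A vertex of $X$ *touches* position $i$ if it has a neighbor in $J_{i-1}\cup C_i\cup J_i$. Let a set of *marked* positions contain all touched positions. The *core* is induced by $X$ and the cells, sockets, and incident joints of marked positions. A *segment* is a maximal interval of unmarked positions of one strip. A position is *deep* if neither it nor a neighboring position is marked.

A *plan* $(Z,\rho)$ consists of a set $Z\subseteq X$ and a run on each segment; $\mathrm{wt}(\rho)$ is the total weight. A set of sockets *serves* $Y\subseteq X$ if $Y$ can be matched into these sockets using at most two vertices of each. Let $\mathrm{miss}(Z,\rho)$ be the least number of vertices whose removal from $Z$ leaves a set served by the opened sockets. Let $\partial\rho$ list the states that $\rho$ shows towards marked positions.

**Proposition 6** (proved in Section 6). *There is a function $\Phi$, depending only on the core and its division into parts, with the following properties. Define the value of a plan as*
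$$\Phi(Z,\partial\rho)+\sum_{i\text{ unmarked}}b_i+\mathrm{wt}(\rho)+\mathrm{miss}(Z,\rho).$$

1. *The minimum value is $\mathrm{eds}(G)$. It is attained by a plan of weight at most $|X|$.*
2. *Take a plan and deep positions, pairwise at distance at least three, at which it opens nothing and has no adjacent break. For each such position $i$ choose a vertex of $J_{i-1}\cup C_i\cup J_i$. Then some cover of size at most the value of the plan contains all chosen vertices as single vertices.*
3. *Let $B$ be a set of socket vertices of one strip, at most two per socket. Then $\mathrm{cost}(B)$ is the minimum, over all runs $\rho$, of $\mathrm{wt}(\rho)$ plus the number of vertices of $B$ in unopened sockets.*

Informally, opening a socket costs one edge and covers up to two modulator vertices. By Item 2, all other vertices of a strip are available to the modulator at no cost, provided they are far apart.

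### 4.2 The sets $\mathcal H_u$

Add to $\mathcal B$ a new state $q_*$ whose only transitions are $(q_*,a,0,q_*)$ for $a\in\Sigma$. This does not change the language. Let $\Gamma$ be the disjoint union of $\Sigma$, $Q$, and $\{+,-\}$, and put $\Lambda=12|\Gamma|$.

The states in $M$ are the *phases* $0,1,2$, the pairs $(p,q)$ of a phase and a state of $\mathcal B$, and three states $\mathsf{begin},\mathsf{read},\mathsf{end}$. The set $\Delta$ contains the following moves, for all phases $p$, letters $a$, and transitions $(q,a,s,q')$ of $\mathcal B$.

- *Idle moves:* $(p,\emptyset,p)$.
- *Domino moves:* $(p,\{q,a,+,-\}\setminus\{s\},(p,q'))$ and $((p,q'),Q\setminus\{q'\},p)$.
- *Phase changes:* $(0,\{+\},1)$ and $(1,\{-\},2)$.
- *Word moves:* $(\mathsf{begin},\{q_0,a,+,-\},\mathsf{read})$, $(\mathsf{read},Q\cup\{a,+,-\},\mathsf{read})$, and $(\mathsf{read},Q\setminus\{q_f\},\mathsf{end})$.

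For $n>|u|$, take $n$ copies of $\Delta$ with three restrictions:

- the move at position $1$ starts in $0$ or $\mathsf{begin}$;
- the move at position $n$ ends in $0$, $2$, or $\mathsf{end}$;
- a word move at a position $i\le|u|$ contains the $i$th letter of $u$.

The strips of these tracks form $\mathcal H_u$. This set is periodic and has the required degree and pathwidth bounds. Every non-idle move opens at least one socket.

We need three kinds of sets of sockets. A *domino* is a set
$$\bigl(\{i\}\times(\{q,a,+,-\}\setminus\{s\})\bigr)\cup\bigl(\{i+1\}\times(Q\setminus\{q'\})\bigr)$$
for a transition $(q,a,s,q')$. A *pair* is a set $\{(i,+),(j,-)\}$ with $i<j$. For a word $w$ of length $n-1$ with prefix $u$, the *pattern* $P_w$ is the set opened by the break-free run of word moves that spells $w$.

A break-free run on a whole strip opens either a pattern or a disjoint union of dominoes and at most one pair.

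**Lemma 7.** *The automaton $\mathcal B$ accepts $w$ if and only if $P_w$ can be partitioned into dominoes and pairs.*

*Proof.* Consider a partition. Each position $i<n$ has exactly one letter socket in $P_w$, so exactly one domino starts there. Let its transition be $(r_i,w_i,s_i,r_i')$. The state sockets at the two ends give $r_1=q_0$ and $r_{n-1}'=q_f$. At every other position, $Q\setminus\{r_{i-1}'\}$ and $\{r_i\}$ partition $Q$, so $r_i=r_{i-1}'$. The remaining sockets are the $(i,s_i)$ with $s_i\neq0$, and they are partitioned into pairs. This is an accepting walk. Conversely, an accepting walk gives a partition in the same way. ∎

### 4.3 Lower bound

**Lemma 8.** *Suppose $\mathcal B$ rejects a word $w$ with prefix $u$. Let $B$ contain two vertices of each socket of $P_w$. Then $B$ is strongly beneficial.*

*Proof.* By Proposition 6(3), every $B'\subseteq B$ has $\mathrm{cost}(B')\ge|B'|/2$. The run spelling $w$ gives equality for $B$. Hence no vertex of $B$ is extendable, and $B$ is beneficial.

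Suppose proper subsets $B_i$ cover $B$ with total cost at most $|B|/2$. Then they partition $B$, and each has cost exactly $|B_i|/2$. A run attaining this cost has no break, opens all sockets meeting $B_i$, and opens only sockets with two vertices in $B_i$.

This run does not open a pattern, since the only pattern contained in $P_w$ is $P_w$ itself and $B_i\neq B$. Together, these runs therefore partition $P_w$ into dominoes and pairs. This contradicts Lemma 7. ∎

*Proof of Theorem 5(1).* Suppose EDS/$\mathcal H_u$ has a kernel of size $O(|X|^c)$. Declaring every output vertex part of the modulator gives such a kernel for EDS/$\{H\}$, for each $H\in\mathcal H_u$. By Lemma 8, some $H$ has a strongly beneficial set of size greater than $c$. Now apply Theorem 3(2). ∎

### 4.4 Polynomial kernel

*Proof of Theorem 5(2).* Let $(G,k,X)$ be an instance and fix $\ell=|X|$. The components can be identified with strips in polynomial time, since they have bounded degree [18].

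Start with $X_1=X$ and no marked positions. While some $x\in X_1$ touches at most $7\ell$ deep positions, remove $x$ from $X_1$ and mark all positions it touches. Every marked position lies within distance $\ell$ of one of the at most $7\ell^2$ positions that were deep when marked. Thus $O(\ell^3)$ positions are marked. They include all positions touched by $X\setminus X_1$.

**Reduction Rule 1.** Delete $X_1$ from $G$ and from $X$.

**Claim 9.** *Reduction Rule 1 is safe.*

*Proof.* We must show $\mathrm{eds}(G)\le\mathrm{eds}(G-X_1)$. Take an optimal plan for $G-X_1$ of weight at most $\ell$. At most $2\ell$ positions are non-idle or adjacent to a break. Each $x\in X_1$ touches more than $7\ell$ deep positions. We can therefore greedily assign to each $x$ a position it touches, so that these positions satisfy Proposition 6(2). The resulting cover contains a distinct neighbor of each $x$ as a single vertex. Extend each of these to the edge ending in $x$. ◁

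A *job* is a tuple $(Y,s)$ with $s\le|\Gamma|$, $Y\subseteq X$, and $|Y|\le2s$. A domino or pair *does* this job if it has $s$ sockets and serves $Y$. There are polynomially many jobs. For each job do the following.

- Greedily choose dominoes that do it and occupy pairwise disjoint unmarked positions. Stop when $\ell+1$ have been chosen or no further one exists.
- In the same way, choose up to $\ell+1$ pairs that do it and lie in distinct strips without marked positions.

Call the positions of the chosen dominoes and pairs *selected*. A strip is *anonymous* if it has no marked or selected position. In every other strip, a *gap* is a maximal interval without marked or selected positions.

A job done by a domino in a gap or in an anonymous strip has $\ell+1$ chosen dominoes. A job done by a pair in an anonymous strip has $\ell+1$ chosen pairs.

In the non-anonymous strips we *keep* the marked and selected positions, the first $|u|$ positions, the last position, and the first and last $\ell+1$ positions of every gap. In addition, consider each choice of

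- an interval $I$ that starts among the first $\ell+1$ and ends among the last $\ell+1$ positions of a gap,
- idle moves for the two ends of $I$, and
- a set $Y\subseteq X$ with $|Y|\le12|\Gamma|$.

Consider the runs on $I$ with these ends that have at most one break, have at most six non-idle positions, and open sockets serving $Y$. If there is one, *store* one of least weight and keep its non-idle positions. Exhaustive search takes polynomial time. The number of kept positions is polynomial in $\ell$.

**Claim 10.** *Some optimal plan has weight zero on the anonymous strips and is idle at all positions that are not kept.*

*Proof.* Take an optimal plan of weight at most $\ell$ and a matching attaining $\mathrm{miss}$. We close sockets in two ways. We may *postpone* a domino or pair, recording its size and the vertices matched into it as a job to be done later. Or we may *discard* a socket. Discarding lowers the weight by one and raises $\mathrm{miss}$ by at most two, so it raises the value by at most one.

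The sockets opened on a break-free interval can be partitioned into dominoes and at most $4|\Gamma|$ other sockets. Indeed, if the interval has no word moves, the exceptions are at most two half dominoes and two phase changes. Otherwise it has only word moves. On positions $i,\dots,j$, use the dominoes of $q_*$ starting at $i+1,\dots,j-2$. Only sockets at $i,i+1,j-1,j$ remain.

*Anonymous strips.* Replace the run by the idle run in phase $0$. If it had no break, its opened sockets split into dominoes and pairs. For a pattern this follows from Lemma 7, since $\mathcal B$ accepts all words with prefix $u$. Postpone all these dominoes and pairs.

If the run had $h\ge1$ breaks, postpone dominoes and discard at most $4|\Gamma|(h+1)\le\Lambda h$ sockets. The removed breaks pay for them.

*Gaps.* A gap without an idle position has length at most $\ell$ and is kept entirely. Otherwise let $I$ extend from its first to its last idle position. This is one of the intervals considered above, and the rest of the gap is kept. We retain the two end moves of $I$.

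If $I$ has $h\ge2$ breaks, replace its run by idle moves with at most one break. Postpone dominoes and discard at most $4|\Gamma|(h+1)\le\Lambda(h-1)$ sockets. Again the removed breaks pay for them.

If $I$ has at most one break, each of its maximal break-free intervals contains an idle move, and hence no word move. Postpone all complete dominoes, replacing them by idle moves. Each of these intervals retains at most two phase changes and one half domino. Replace the resulting run by the stored run for the vertices still matched into $I$. This increases neither weight nor $\mathrm{miss}$.

*Postponed jobs.* The current weight plus the number of sockets in postponed jobs is at most $\ell$. This remains true while we insert the jobs.

For a pair job, one of its $\ell+1$ chosen strips has weight zero. Change its run to open exactly the chosen pair. After all pair jobs, handle the domino jobs. Each non-idle position or break obstructs at most one of the $\ell+1$ chosen dominoes. So one of them lies on two idle positions in the same phase, and we insert it there.

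Insertions use only selected positions and restore precisely the postponed weight and service. The states $\partial\rho$ never change. The final plan is therefore optimal. ◁

**Reduction Rule 2.** Delete the anonymous strips and decrease $k$ by the sum of their numbers $b_i$. Delete all edges between $X$ and sockets at positions that are not kept.

The rule leaves the core unchanged. The plan from Claim 10 survives it. Conversely, every plan for the reduced graph extends by runs of weight zero without increasing $\mathrm{miss}$. Thus the rule is safe.

**Reduction Rule 3.** If $2\ell+2$ consecutive positions are not kept, remove one of them from the track and decrease $k$ by its number $b_i$.

These positions all have the move set $\Delta$ and have no neighbors in $X$. Both before and after the rule, an optimal plan of weight at most $\ell$ has an idle position without adjacent breaks in this stretch. Deleting or duplicating that position proves safeness.

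After exhaustive application, $G-X$ is still an $\mathcal H_u$-component graph. Every position is within distance $2\ell+2$ of a kept one. The size is polynomial in $\ell$, with degree depending only on $|\Gamma|$. ∎

## 5 VC parameterized by the size of a modulator to an $\mathcal H$-component graph

Let $\mathcal H$ be as in Theorem 2, with treewidth less than $w$. The class $\mathcal C$ of $\mathcal H$-component graphs is again CMSO-definable. A minimal $j$-blocking set of a disjoint union consists of at most $j$ minimal blocking sets of components, each of level at most $j$. So the condition of Theorem 2 holds for $\mathcal H$ exactly if it holds for $\mathcal C$.

Put $g_H(Y)=\alpha(H)-\alpha(H-Y)$. This function is monotone in $Y$ and additive over components. Deleting a set $Z$ lowers each of its two terms by between $0$ and $|Z|$, so
$$|g_H(Y)-g_{H-Z}(Y)|\le|Z|.\tag{1}$$

We use standard facts about graphs with a boundary $Z$ of bounded size [2, 7]. Their *table* records $a(T)=\alpha(H-(Z\setminus T))$ for all independent $T\subseteq Z$. Gluing two graphs that agree on $Z$ gives independence number $\max_T(a(T)+a'(T)-|T|)$. Entries differ by at most $|Z|$, so there are finitely many tables up to an additive constant. There are also finitely many *CMSO types*, which determine whether a gluing lies in $\mathcal C$. On tree decompositions of bounded width, computable tree automata evaluate both the types and the normalized tables.

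### 5.1 Lower bound

**Lemma 11.** *For fixed $j$ it is decidable whether the minimal $j$-blocking sets in $\mathcal C$ have bounded size. If they do not, then a graph $H\in\mathcal C$ with such a set of size at least $t$ can be constructed in time polynomial in $t$.*

*Proof.* Encode $Y$ by labels at the nodes of a tree decomposition where its vertices are forgotten. A tree automaton tests $g_H(Y)\ge j$ by maintaining the normalized tables with and without $Y$, together with the difference of their entries at $\emptyset$. This difference is nonnegative. Once it reaches $j+w$, inequality (1) guarantees $g_H(Y)\ge j$. So finitely many states suffice.

By the closure properties of tree automata, we can also test that $H\in\mathcal C$ and that $Y$ is minimal. Accepted trees have arbitrarily many labels exactly if some accepted tree has a pumpable context containing a label. This is decidable, and pumping gives the construction. ∎

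*Proof of Theorem 2(2).* Take $H\in\mathcal C$ with a minimal $j$-blocking set $Y=\{y_1,\dots,y_t\}$, repeating input formulas if necessary. Obtain the modulator from the literal graph by replacing each vertex with $j$ nonadjacent twins. Join $y_i$ to all copies of $N_i$. Ask for an independent set of size $\alpha(H)+jm-j+1$.

Its intersection $S$ with the modulator must meet $m$ twin classes, and we may assume that it contains them entirely. The best extension of $S$ then has size $\alpha(H)+jm-g_H(N(S))$. By minimality of $Y$, this reaches the target exactly if some $y_i$ has no neighbor in $S$. Such an $S$ exists exactly if some $\varphi_i$ is satisfiable. ∎

### 5.2 Polynomial kernel

Assume now that the minimal $j$-blocking sets have bounded size for each $j$. Subgraphs of members of $\mathcal C$ need not inherit this property. The next lemma is a substitute for heredity.

**Lemma 12.** *There is a constant $d$ with the following property. Let $H\in\mathcal C$, let $R\subseteq V(H)$ satisfy $|N(R)|\le2w$, and let $Y_0\subseteq V(H)\setminus R$. For $j\le6w+1$, every minimal $j$-blocking set of $H-Y_0$ contained in $R$ has size at most $d$.*

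*Proof.* View $O=H-R$ as a graph with boundary $N(R)$. Classify $(O,Y_0)$ by the graph on the boundary, the CMSO type of $O$, the set $Y_0\cap N(R)$, and the normalized table of $O-Y_0$. There are finitely many classes. Each therefore has a representative with at most $c$ vertices, for a computable constant $c$.

Replace $(O,Y_0)$ by its representative. This gives $H'\in\mathcal C$ and a set $Y_0'$ with $|Y_0'|\le c$. The functions $g_{H-Y_0}$ and $g_{H'-Y_0'}$ agree on subsets of $R$.

If $Y$ is as in the statement, then $Y_0'\cup Y$ is $(g_{H'}(Y_0')+j)$-blocking in $H'$. By minimality of $Y$, every subset with this property contains $Y$. Thus $Y$ lies in a minimal blocking set of $H'$ of level at most $j_0=c+6w+1$. ∎

Fix a rooted binary tree decomposition of $H$ of width less than $w$. A set $\mathcal N$ of nodes is *closed* if it is closed under lowest common ancestors. Taking the closure at most doubles the size of a set. Each component of the tree minus $\mathcal N$ gives a *region*, consisting of the vertices that occur only in that component. A closed set has at most $2|\mathcal N|+1$ regions, each with at most $2w$ neighbors.

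**Lemma 13.** *Given $Y\subseteq V(H)$, one can compute in polynomial time a set of at most $g_H(Y)$ nodes with the following property. If a closed set contains these nodes, $R$ is one of its regions, and $Y_0\subseteq V(H)\setminus R$, then $g_{H-Y_0}(Y\cap R)\le6w$.*

*Proof.* Process the nodes bottom-up. At node $t$, let $R_t$ contain the vertices that occur only strictly below $t$ and not in the subtree of an already chosen node. Choose $t$ if $g_{H[R_t]}(Y)>w$.

Suppose $h$ nodes are chosen. After deleting their bags, their sets $R_t$ are disjoint unions of components. By (1), $g_H(Y)\ge h(w+1)-hw=h$.

Let $t$ be the top node of the component that defines $R$. Let $R^-$ be $R$ without the bag of $t$. Then $R^-\subseteq R_t$, and $R^-$ has at most $2w$ neighbors in $R_t$. Since $t$ was not chosen, (1) gives $g_{H[R^-]}(Y)\le3w$ and then $g_{H[R]}(Y)\le4w$. A last application of (1), deleting $N(R)$, gives the bound. ∎

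*Proof of Theorem 2(1).* Let $H=G-X$ and $\ell=|X|\ge1$. For $S\subseteq X$ put $Y_S=N(S)\cap V(H)$. Then
$$\alpha(G)=\alpha(H)+\max_{S\subseteq X\text{ independent}}\bigl(|S|-g_H(Y_S)\bigr).\tag{2}$$

Call a set $S\subseteq X$ of size at most $d$ *heavy* if $g_H(Y_S)\ge\ell$, and *light* otherwise. We mark a set $K\subseteq V(H)$ in three steps.

1. For each heavy $S$, greedily find a minimal $\ell$-blocking set $Y\subseteq Y_S$ and mark it.
2. For each light $S$, apply Lemma 13 to $Y_S$. Let $\mathcal N$ be the closure of all nodes obtained. Mark the bags of $\mathcal N$.
3. For each light $S$ and each region $R$ of $\mathcal N$, group the sets $Y\subseteq Y_S\cap R$ with $|Y|\le d$ by the table of $H[N[R]]-Y$ with boundary $N(R)$. Mark one set from each group.

A set $Y$ from Step 1 has size $O(\ell)$. Indeed, $g_H(Y)=\ell$, so Lemma 13 applied to $Y$ gives $O(\ell)$ bags and regions. For each such region $R$, the set $Y\cap R$ is a minimal blocking set of $H-(Y\setminus R)$ of level at most $6w$. It has at most $d$ vertices by Lemma 12.

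In Step 3, deleting $Y$ changes each table entry by at most $d$, so the number of groups is constant. Altogether $|K|=O(\ell^{2d+1})$. All steps take polynomial time because $H$ has bounded treewidth.

**Reduction Rule 4.** Delete all edges between $X$ and $V(H)\setminus K$.

**Claim 14.** *Reduction Rule 4 is safe.*

*Proof.* If $S\subseteq X$ contains a heavy set, then $g_H(Y_S\cap K)\ge\ell$. Its term in (2) is at most zero both before and after the rule, and $S=\emptyset$ attains zero.

For every other $S$ we show $g_H(Y_S\cap K)=g_H(Y_S)$. Start with $Y_S$ and process the regions one at a time. At region $R$, let $Y_0$ be the part of the current set outside $R$, and put $j=g_{H-Y_0}(Y_S\cap R)$.

By Lemma 12, some $Y\subseteq Y_S\cap R$ of size at most $d$ is $\min(j,6w+1)$-blocking in $H-Y_0$. There is $S'\subseteq S$ with $|S'|\le d$ and $Y\subseteq Y_{S'}$. This set $S'$ is light, so Lemma 13 gives $g_{H-Y_0}(Y)\le6w$. Hence $Y$ is $j$-blocking.

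Step 3 marked a subset of $Y_{S'}\cap R$ with the same table. Replacing $Y_S\cap R$ by this subset leaves the value of $g_H$ on the current set unchanged. After the last region, the current set lies in $Y_S\cap K$. ◁

Finally, take a closed set of $O(|K|)$ nodes whose bags contain $K$. Its regions have no neighbors in $X$. Replace each by a graph of constant size with the same normalized table, and adjust the budget. The result has $O(\ell^{2d+1})$ vertices. We return it with all its vertices as the modulator.

The proof used the hypothesis only for $j\le j_0$, where $j_0$ is computable. The analysis of Step 1 shows that boundedness for these levels implies boundedness for all levels. Lemma 11 therefore decides which case of Theorem 2 applies. ∎

## 6 Proof of Proposition 6

**Construction.** Each joint has $\Lambda+2$ *links* of type $m$ for every state $m\in M$. A link, like a socket, has three vertices. We call sockets and links *triples* and their vertices *terminals*. Terminals are pairwise nonadjacent. The triples of position $i$ are its sockets and the links of $J_{i-1}$ and $J_i$, where these joints exist.

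For each terminal of position $i$, the cell $C_i$ has two *ports* adjacent to it. Each port is also adjacent to two *guards* of its own.

An *option* at position $i$ is obtained as follows.

1. Choose a move $(m,O,m')\in\Delta_i$. It *holds* the sockets with colors outside $O$, the left links of types other than $m$, and the right links of type $m'$.
2. On each side, optionally *drop* one held link, which is then no longer held.
3. Make all ports of held triples *available*, and exactly one port of every other triple.

The *reward* $r$ of the option is $|O|$ plus the number of dropped links.

Let $r_0$ be one more than the number of terminals of position $i$. For each option, add two *selector sets* of $2(r_0+r)$ vertices each. Every selector set is independent. It is completely joined to all other selector sets of the cell and to the guards of the ports that are unavailable in its option.

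Finally add a clique of odd size, larger than the number of selector and guard vertices, and join it to all of them. Let $D_i$ be the cell without its ports. Its size is odd. Put
$$b_i=\frac{|D_i|+1}{2}-r_0.$$

**Lemma 15.** *Choose an option with reward $r$, one of its selector sets, and a set $P$ of available ports. Let $D'$ be $D_i$ without this selector set and without the guards of $P$. For every $v\in D'$, the cell has a cover of size $b_i-r$ in which $v$ and all ports of $P$ are single vertices.*

*Proof.* The complement of $D'\cup P$ in the cell is independent. The set $D'-v$ has even size and has a perfect matching: match its non-clique vertices into the clique and pair up the rest. Adding $v$ and the ports gives
$$\frac{|D_i|-2(r_0+r)-2|P|+1}{2}+|P|=b_i-r$$
elements. ∎

Extending a single port to an edge covers its terminal at no extra cost.

**Lemma 16.** *Let $F$ be a cover of $G$ with disjoint elements. For each position $i$ there is an option, with reward $r_i$, such that at least $b_i-r_i+u_i$ elements of $F$ meet $C_i$. Here $u_i$ counts the terminals of position $i$ that have no available port in this option and are either not covered by $F$ or matched into $C_i$.*

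*Proof.* Give one point to each covered vertex of the cell. Give a second point to each port whose element contains no other vertex of the cell. Each element accounts for at most two points.

A port and its two guards have at least two points together. Indeed, if a guard is not covered, the port is covered. If neither guard is covered, the port has two points.

Suppose a selector vertex is not covered, and take its option. Then the clique, all other selector sets, and all guards of unavailable ports are covered. Each terminal counted by $u_i$ yields two further points, since either both its ports are covered or one is matched to it. There are therefore at least
$$|D_i|-2(r_0+r_i)+2u_i$$
points.

If all selector vertices are covered, there are at least $|D_i|-1$ points. The same bound then holds for any option, since $u_i<r_0$. The bound is odd, so halving and rounding up proves the lemma. ∎

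Consider options on both sides of a joint. Without a break, each link has exactly one holder before the drops. The number of links held by neither side then equals the number of drops. With a break, all $\Lambda+2$ links of one type are held by neither side, and there are at most two drops. Hence
$$\#\text{links held by neither side}-\#\text{drops}\ \ge\ \begin{cases}0&\text{without a break},\\ \Lambda&\text{with a break}.\end{cases}\tag{3}$$
At a break, equality is attained by dropping two different links of the type held by both sides.

**The function $\Phi$.** A joint is *outer* if it lies between a marked and an unmarked position. Terminals outside the core are *inner*.

Given $Z$ and $\partial\rho$, choose on the unmarked side of each outer joint a drop, if any, and available ports, consistently with the given state. Let $A$ be the set of outer terminals with such a port. Choose edges and single vertices of the core whose union with $Z\cup A$ is a vertex cover of the core and contains all outer terminals. Define $\Phi(Z,\partial\rho)$ as the minimum, over all these choices, of the number of chosen elements minus the number of drops.

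**From plans to covers.** Given a plan, make the choices attaining $\Phi$. At joints inside a segment, drop nothing if there is no break, and attain equality in (3) otherwise. Choose the available ports so that a link held by neither side has available ports at two different terminals.

Apply Lemma 15 to every unmarked cell, covering all terminals that have an available port. This leaves one inner terminal in each link held by neither side and two in each opened socket. Add these as single vertices. In the sockets we are free to choose which two remain, so we can extend them to a matching that covers all but $\mathrm{miss}(Z,\rho)$ vertices of $Z$. Add the remaining vertices of $Z$ and the chosen core elements.

All terminals of unmarked positions are covered, so this is a cover of $G$. An opened socket contributes two elements and one unit of reward. By (3), each break contributes $\Lambda$. The size is therefore at most the value of the plan.

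**From covers to plans.** Take a minimum cover $F$ with disjoint elements and the options from Lemma 16. Their moves define $\rho$. Let $Z$ be the set of vertices of $X$ matched to inner terminals. Split $F$ into the elements meeting an unmarked cell, the other elements meeting an inner terminal, and the rest. Call these sets $F_1,F_2,F_3$. Then $F_3$ lies in the core, and
$$|F_1|\ge\sum_{i\text{ unmarked}}(b_i-r_i+u_i).$$

Call an inner terminal *charged* if it is counted by some $u_i$ or lies in an element of $F_2$. Each element of $F_2$ contains only one terminal. Every inner terminal without an available port is charged, and so is every inner terminal matched to $Z$.

A socket with $z$ vertices matched to $Z$ thus has at least $z$ charged terminals, and at least $\max(2,z)$ if it is opened. In total, the inner sockets have at least $2\sum_i|O_i|+\mathrm{miss}(Z,\rho)$ charged terminals. Every inner link held by neither side has at least one.

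Add to $F_3$, as single vertices, the outer terminals counted by the numbers $u_i$ of unmarked positions. This is a feasible choice in the definition of $\Phi$. Indeed, a core vertex covered by $F_1\cup F_2$ is in $Z$ or is an outer terminal, and every outer terminal is now covered or in $A$. So this set has size at least $\Phi(Z,\partial\rho)$ plus the number of outer drops. Adding these bounds and using (3) shows that $|F|$ is at least the value of the plan.

It remains to bound the weight. Repeat the count over all positions, including the marked ones. Every terminal without an available port is counted by some $u_i$ or lies in an element that meets no cell. This gives
$$|F|\ge\sum_{\text{all }i}b_i+\mathrm{wt}(\rho).$$
Runs of weight zero give $\mathrm{eds}(G-X)\le\sum_i b_i$, so $|F|\le|X|+\sum_i b_i$. Hence $\mathrm{wt}(\rho)\le|X|$, which proves Item 1.

**Proof of Item 2.** Let $v$ be a chosen vertex. We modify the cover built from the plan. At the position of $v$, every triple is held by exactly one cell, and it suffices that this cell covers it.

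- If $v$ is a clique, selector, or guard vertex, make it the single vertex of Lemma 15. To have $v\in D'$, use the other selector set or the other port of a terminal where necessary.
- If $v$ is a port of a triple held by its cell, cover its terminal through the other port and add $v$ to $P$.
- If $v$ is any other port, make it the available port of its triple and add it to $P$.
- If $v$ lies in a link, let the holder drop that link, saving one element. The two incident cells cover the other two terminals through their available ports. Add $v$ as a single vertex.

These changes do not increase the size. They do not interact, since the positions are at distance at least three.

**Proof of Item 3.** Attach a path $v\,x_v\,x_v'$ to each $v\in B$, and let $X$ consist of the new vertices. The resulting graph has edge domination number $|B|+\mathrm{eds}(H-B)$, where $H$ is the strip. No position needs to be marked, and $\Phi$ counts the edges $x_vx_v'$ that avoid $Z$. For fixed $\rho$, the minimum of $\Phi+\mathrm{miss}$ over $Z$ is the number of vertices of $B$ in unopened sockets. Item 1 also gives $\mathrm{eds}(H)=\sum_i b_i$, and the formula follows. ∎

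## 7 Conclusion

For infinite sets of components of bounded treewidth, Vertex Cover and Edge Dominating Set behave very differently. For Vertex Cover, blocking sets of finitely many levels decide the existence of a polynomial kernel for every CMSO-definable set. For Edge Dominating Set, no algorithm decides this even for periodic sets, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Theorem 1 excludes effective classifications only. We do not give a non-effective characterization for EDS, and Theorem 4 shows that one would need conditions beyond those of [12]. It also remains open whether the question is decidable for definable sets of bounded treedepth, and what replaces the criterion of Theorem 2 for sets that are not definable.
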